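\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\TT}{\mathbb T}
\newcommand{\cH}{\mathcal H}
\newcommand{\cE}{\mathcal E}
\newcommand{\cO}{\mathcal O}
\newcommand{\cV}{\mathcal V}
\newcommand{\fh}{\mathfrak h}
\newcommand{\ep}{\epsilon}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\scal}{\operatorname{scal}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Weak Turbulence of Wave Maps from a Compact Background}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
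We study the higher norms of wave maps $M\times\RR\to N$ for large times, where $M$ is a circle, a flat torus, or the product of a circle with a closed manifold. For every closed target that is not flat we construct global solutions, with arbitrarily small smooth data, whose $C^{k+1}$ norms grow like $t^k$ and whose $H^s$ norms grow at least like $t^{s-3/2}$. On the circle the first rate is the largest possible, and so is the second if $s\ge2$ and $N$ is a surface. For maps from the circle to the round sphere we also prove that growth is generic. Near the stationary wave maps that are stable in the energy topology, a generic $H^s$ solution is unbounded in $H^s$ if $1<s<3/2$, although a generic $H^2$ solution is bounded in $H^2$. The proofs use non-invertible conformal changes of variables, the holonomy of an affine connection on the target, and a flux whose mean is forced to be positive by the conserved charge.
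\end{abstract}

\section{Introduction}

Let $A$ generate the rotations of $\RR^3$ about the third axis. Shatah and Tahvildar-Zadeh \cite{ST} constructed stationary wave maps $e^{A\omega t}u(x)$ from $S^2\times\RR$ to $S^2$. They showed that small equivariant perturbations of these maps stay smooth, and stay small in the energy topology, for all time. Shahshahani \cite{Sh} extended this to surfaces of revolution. Such results do not say how large the higher derivatives become. Waves cannot escape from a compact background, and they may keep moving energy to finer scales. We show that they do, when the background has a flat circle direction. Write $\TT=\RR/2\pi\ZZ$, $u[t]=(u(t),u_t(t))$ and $\cH^s=H^s\times H^{s-1}$.

\medskip
\noindent\textbf{\emph{Main Result:}}
\begin{itemize}\itshape
\item[(a)] Let $N$ be any closed Riemannian manifold that is not flat. There are smooth wave maps $\TT\times\RR\to N$, with data arbitrarily close to a constant in $C^\infty$, such that as $t\to\infty$
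\[
\|u[t]\|_{C^{k+1}\times C^k}\sim t^k\quad(k\ge1),\qquad \|u[t]\|_{\cH^s}\gtrsim t^{s-3/2}\quad(s>3/2).
\]
The same holds with $\TT$ replaced by any flat torus or any closed product $\TT\times M'$.
\item[(b)] On $\TT$ the first rate cannot be exceeded. Neither can the second, if $s\ge2$ and $N$ is a surface or has constant curvature.
\item[(c)] For $1<s<3/2$, a generic $\cH^s$ wave map $\TT\times\RR\to S^2$ near the stable stationary solution $e^{A\omega t}(1,0,0)$, $\omega\neq0$, is unbounded in $\cH^s$. A generic $\cH^2$ wave map is bounded in $\cH^2$.
\end{itemize}

The precise statements are Theorem \ref{thm:main} and Corollary \ref{cor:lift} for (a), Theorem \ref{thm:upper} for (b), and Theorem \ref{thm:generic} for (c). With Proposition \ref{prop:end}, which treats $s=3/2$, they give arbitrarily small maps into $S^2$ that are unbounded in $\cH^s$ for every $s>1$. Growth also occurs for explicit analytic data. By Theorem \ref{thm:cusp}, for every $\ep\ne0$ the solution with
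\begin{equation}\label{example}
u(0,x)=(1,0,0),\qquad u_t(0,x)=\ep\,(0,\ 1-\cos x,\ \tfrac12\sin x)
\end{equation}
satisfies $\|u[t]\|_{\cH^3}\gtrsim t^{1/4}$.

All our solutions depend on one space variable, and the genericity in (c) is within that class. The method does not apply to the spherical backgrounds of \cite{ST,Sh}, and we leave the question open for them.

\subsection{Background and History}

A map $u$ from a Lorentzian manifold to a Riemannian manifold $N$ is a wave map if $D^\alpha\partial_\alpha u=0$, where $D$ is the covariant derivative along $u$. For the regularity theory in two space dimensions see \cite{Tao,StT} on flat backgrounds and \cite{GJT} on curved ones. On non-compact backgrounds dispersion can lead to asymptotic stability, as in \cite{LOS}. In one space dimension smooth solutions are global, by the work of Gu \cite{Gu} and Ladyzhenskaya and Shubov \cite{LS}, and Keel and Tao \cite{KT} treated rough data. Pohlmeyer \cite{P} reduced the problem with target $S^2$ to the sine-Gordon equation. Shatah and Strauss \cite{SS} and Terng and Uhlenbeck \cite{TU} used integrability to construct periodic and homoclinic wave maps on the circle.

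Whether a Hamiltonian wave or dispersive equation on a compact manifold has global solutions with unbounded Sobolev norms is a problem raised by Bourgain \cite{B2}. His examples in \cite{B1} use a modified Laplacian or a specially chosen nonlinearity. For the cubic Schr\"odinger equation on $\TT^2$, Colliander, Keel, Staffilani, Takaoka and Tao \cite{CKSTT} obtained growth by any prescribed finite factor, and Guardia and Kaloshin \cite{GK} estimated the time this takes. Unbounded orbits were found by Hani \cite{Han} for resonant and truncated nonlinearities, by Hani, Pausader, Tzvetkov and Visciglia \cite{HPTV} on $\RR\times\TT^2$, and by G\'erard and Grellier \cite{GG} for the cubic Szeg\H o equation, where they are generic. We know of no earlier example of a global wave map on a compact background with unbounded Sobolev norms.

Several of our tools have precedents. Non-monotone reparametrizations appear in the theory of folded strings \cite{BBHP}. The growth of transversal derivatives along one null line resembles the horizon instability of Aretakis \cite{Ar}. The use of Baire's theorem follows \cite{Han,GG}. The self-similar solution in Proposition \ref{prop:end} is classical \cite{Am,La}.

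\subsection{General Outline}

Section 2 proves the upper bounds. Section 3 shows how to change a wave map in a thin strip around a null line so that the upper bounds are attained. This requires a condition on the curve traced by the map along that line. Section 4 finds arbitrarily small loops satisfying the condition in every closed target that is not flat, which proves (a). Section 5 concerns the round sphere and proves (c). Apart from Proposition \ref{prop:end}, it is independent of Sections 3 and 4.

\subsection{Detailed Outline}

The difficulty in constructing an unbounded orbit is that a nonlinear solution has to be controlled for all time. In null coordinates $(\xi,\eta)$ our equation is invariant under $\xi\mapsto h(\xi)$ for every smooth $h$, monotone or not. If $h$ has compact support, the wave moving in one direction follows a curve and then retraces it. The opposite wave then leaves the support of $h$ exactly as it entered. In this way a characteristic initial value problem on the whole plane is embedded in the periodic problem, and we know the solution on one null line for all time. The second derivative on that line is an integral of the curvature of $N$ along a known curve.

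For a closed curve, this integral is the translation part of the holonomy of an affine connection. It grows linearly for a suitable small loop, unless the equation $\nabla S=R$ has a local solution $S$. This equation does have solutions on some curved manifolds. Its trace is the equation of a steady Ricci soliton, and the maximum principle shows that on a closed manifold it cannot be solvable near every point unless $R=0$.

For the sphere we use that $a=|u_t+u_x|$ is transported. An oscillation placed where $a$ is tiny costs little in $\cH^s$. If it moves to a place where $a\sim1$, both its amplitude and its frequency increase by the factor $1/a$. We prove that it has to move. When the charge is large compared with the energy, the flux in a local conservation law has a positive mean along every null line, whereas the flux inside a rapidly winding wave packet is almost zero.

\section{Higher Regularity}

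The target $N$ is closed, connected, and isometrically embedded in a Euclidean space, in which norms are computed. Our convention is $R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$. Put $\partial_\pm=\partial_t\pm\partial_x$ and $u_\pm=\partial_\pm u$. The wave maps equation is
\begin{equation}\label{wm}
D_-u_+=0,\qquad\text{or equivalently}\qquad D_+u_-=0 .
\end{equation}
Smooth data give a unique global smooth solution \cite{Gu,LS}. By \eqref{wm}, $a_\pm=|u_\pm|$ is a function of $x\pm t$ alone. In particular the first derivatives of $u$ are bounded for all time. Commuting derivatives we find
\begin{equation}\label{second}
D_+u_+=2D_xu_+,\qquad D_-D_+u_+=R(u_-,u_+)u_+ .
\end{equation}
Implicit constants may depend on the solution, but not on $t$.

\begin{theorem}\label{thm:upper}
Let $u:\TT\times\RR\to N$ be a smooth wave map and let $t\ge1$.
\begin{itemize}
\item[(i)] $\|u[t]\|_{C^{k+1}\times C^k}\lesssim t^k$ for all $k\ge0$. If $N$ is flat these norms are bounded.
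\item[(ii)] If $N$ is a surface or has constant curvature, then $\|u[t]\|_{\cH^s}\lesssim t^{s-3/2}$ for all $s\ge2$.
\end{itemize}
\end{theorem}

Part (i) is implicit in the classical proofs of global existence.

\begin{proof}
A \emph{monomial of order $j$} is a smooth tensor on $N$, evaluated at $u$ on vectors $D_x^{i_1}u_\pm,\dots,D_x^{i_p}u_\pm$ with $i_1+\dots+i_p=j$. Since $2u_x=u_+-u_-$, differentiating such a monomial in $x$ gives monomials of orders $j$ and $j+1$. Hence $\partial_x^ku_\pm$ is a sum of monomials of order at most $k$, and
\begin{equation}\label{commute}
D_\mp D_x^ku_\pm=\sum_{j=0}^{k-1}D_x^j\big(R(u_\mp,u_x)D_x^{k-1-j}u_\pm\big)
\end{equation}
is a sum of monomials of order at most $k-1$. Integration along null lines and induction give $|D_x^ku_\pm|\lesssim t^k$. If $R=0$ the right side of \eqref{commute} vanishes. This proves (i).

In case (ii) we have $R(X,Y)Z=K(\ip YZX-\ip XZY)$ for a function $K$ on $N$. Let $L=\ip{u_+}{u_-}$, so that $\partial_+L=\ip{D_+u_+}{u_-}$. By \eqref{second},
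\[
\tfrac12\partial_-|D_+u_+|^2=K\big(a_+^2\,\partial_+L-\tfrac12L\,\partial_+a_+^2\big)=\partial_+\big(Ka_+^2L\big)+O(1),
\]
because $L$, $\partial_+K(u)$ and $\partial_+a_+^2$ are bounded. Integrating in $x$ and $t$ gives $\|D_xu_+\|_{L^2}\lesssim t^{1/2}$, and the same holds for $u_-$. Now let $k\ge2$, and suppose $\|D_x^ju_\pm\|_{L^2}\lesssim t^{j-1/2}$ for $1\le j<k$. In a monomial of order $j\geq1$ we estimate one differentiated factor in $L^2$ and the others by (i), which gives $O(t^{j-1/2})$. Thus \eqref{commute} is $O(t^{k-3/2})$ in $L^2$, and $\|D_x^ku_\pm\|_{L^2}\lesssim t^{k-1/2}$. This proves (ii) for integer $s$. The other values follow by interpolation.
\end{proof}

\section{Folded Wave Maps}

In this section we use the null coordinates $\xi=t+x$ and $\eta=t-x$. The equation is $D_\eta u_\xi=0$. A map on $\TT\times\RR$ is a map on the plane that is invariant under
\begin{equation}\label{period}
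(\xi,\eta)\mapsto(\xi+2\pi,\eta-2\pi).
\end{equation}
If $U(X,\eta)$ solves $D_\eta U_X=0$, then $U(h(\xi),\eta)$ is a wave map for any smooth function $h$. We recall the solvability of the characteristic initial value problem.

\begin{lemma}\label{lem:goursat}
Let $c,\sigma:\RR\to N$ be smooth curves with $c(0)=\sigma(0)$. There is a unique smooth $U:\RR^2\to N$ with $D_\eta U_X=0$, $U(0,\eta)=c(\eta)$ and $U(X,0)=\sigma(X)$. It satisfies $|U_X|=|\sigma'(X)|$ and $|U_\eta|=|c'(\eta)|$.
\end{lemma}

\begin{proof}
In a chart the equation is $U_{X\eta}=-\Gamma(U)(U_X,U_\eta)$. Picard iteration in $C^1$ solves it uniquely on a square whose side depends only on $N$ and on bounds for $|\sigma'|$ and $|c'|$. Higher derivatives satisfy linear equations along the coordinate lines, so the solution is smooth. The equation gives $\partial_\eta|U_X|^2=\partial_X|U_\eta|^2=0$. Hence the same bounds hold on the other sides of the square, and finitely many steps cover any rectangle.
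\end{proof}

Integrals of vector fields along a curve will be computed in a parallel frame. We call a smooth curve $c:\RR\to N$ \emph{drifting} if there is a parallel unit vector field $V$ along it with
\begin{equation}\label{drift}
\liminf_{\eta\to\infty}\ \frac1\eta\,\Big|\int_0^\eta R(c',V)V\,d\eta'\Big|>0 .
\end{equation}

\begin{theorem}\label{thm:fold}
Let $u^0:\TT\times\RR\to N$ be a smooth wave map whose restriction $c(\eta)$ to the line $\xi=0$ is drifting. For each $\delta\in(0,\pi/4)$ there is a smooth wave map $u$, equal to $u^0$ where $\dist(x+t,2\pi\ZZ)\ge4\delta$, such that
\[
\sup_t\|u[t]-u^0[t]\|_{\cH^1}\le C\delta^{1/2}
\]
with $C$ independent of $\delta$, and such that as $t\to\infty$
\begin{equation}\label{growth}
\|u[t]\|_{C^{k+1}\times C^k}\sim t^k\quad(k\ge1),\qquad\|u[t]\|_{\cH^s}\gtrsim t^{s-3/2}\quad(s>3/2).
\end{equation}
If $u^0=c(\eta)$ is a traveling wave, we can also make $u[0]-u^0[0]$ arbitrarily small in $C^\infty$, and $\dist(u,u^0)+|u_+|$ arbitrarily small uniformly in space-time, with $|u_-|=|u^0_-|$.
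\end{theorem}

\begin{proof}
Choose a smooth $\varphi$ with $\varphi(\xi+2\pi)=\varphi(\xi)+2\pi$ and $0\le\varphi'\le3$, such that $\varphi=0$ for $|\xi|\le2\delta$ and $\varphi(\xi)=\xi$ for $4\delta\le|\xi|\le\pi$. Then $\bar u(\xi,\eta)=u^0(\varphi(\xi),\eta)$ is a wave map on $\TT\times\RR$, and it equals $c(\eta)$ for $|\xi|\le2\delta$.

Let $U$ be given by Lemma \ref{lem:goursat} with this $c$ and with the geodesic $\sigma(X)=\exp_{c(0)}XV(0)$. Then $|U_X|=1$ and $U_X(0,\eta)=V(\eta)$. Take $h\in C_c^\infty(-\delta,\delta)$ with $h(0)=0$, $h'(0)\ne0$ and $|h'|\le1$. Define
\begin{equation}\label{folddef}
u(\xi,\eta)=\begin{cases}U(h(\xi),\eta),&|\xi|\le2\delta,\\ \bar u(\xi,\eta),&2\delta\le|\xi|\le\pi,\end{cases}
\end{equation}
and extend $u$ to the plane by \eqref{period}. For $\delta\le|\xi|\le2\delta$ we have $U(h(\xi),\eta)=c(\eta)=\bar u$. So $u$ differs from the periodic map $\bar u$ only in the strip $|\xi|<\delta$ and its translates, and it is a smooth wave map on $\TT\times\RR$. Note that $U$ itself need not be periodic.

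The first derivatives of $u$ are bounded independently of $\delta$. At each time $u$ differs from $u^0$ on an arc of length at most $8\delta$. This gives the $\cH^1$ estimate. If $u^0=c(\eta)$ then $\bar u=u^0$, and the last assertion follows on replacing $h$ by a small multiple of itself.

On the line $\xi=0$ we have $\eta=2t$ and
\[
D_\xi u_\xi=h''(0)V+h'(0)^2D_XU_X(0,\eta).
\]
Also $D_\eta D_XU_X=R(U_\eta,U_X)U_X$ and $D_XU_X(0,0)=0$. Therefore $D_XU_X(0,\eta)$ is exactly the integral in \eqref{drift}. Since $D_xu_+=2D_\xi u_\xi$, for large $t$ the function $F=u_+(t,\cdot)$ satisfies
\[
\|F\|_{L^\infty}\le C,\qquad\|F'\|_{L^\infty}\ge c_0t,\qquad\|F''\|_{L^\infty}\le Ct^2,
\]
with $c_0>0$. The last bound comes from Theorem \ref{thm:upper}. Split $F$ smoothly into frequencies below $t/B$, above $Bt$, and in between. The first two parts contribute $O(t/B)$ to $\|F'\|_{L^\infty}$. So for a fixed large $B$ the middle part contributes at least $c_0t/2$. By Bernstein's inequalities this contribution is $O(t^{1-k}\|F\|_{C^k})$, and it is also $O(t^{5/2-s}\|F\|_{H^{s-1}})$. This proves the lower bounds in \eqref{growth}. The upper bound is Theorem \ref{thm:upper}.
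\end{proof}

\begin{corollary}\label{cor:stat}
Let $N\subset\RR^3$ be a closed surface of revolution about the third axis. Let $p$ lie on a parallel that is a geodesic, with $K(p)\ne0$. Then every non-constant stationary wave map $e^{A(\omega t+lx)}p$, $l\in\ZZ$, is a limit in $\cH^1$, uniformly for all time, of smooth wave maps satisfying \eqref{growth}.
\end{corollary}

\begin{proof}
After reflecting $x$ if necessary, $\omega\ne l$. Then $c(\eta)=e^{A(\omega-l)\eta/2}p$ is a non-constant geodesic. If $V$ is its unit normal, $R(c',V)V=K(p)c'$ is parallel and nonzero.
\end{proof}

\section{Existence of Small Unbounded Wave Maps}

\begin{theorem}\label{thm:main}
Suppose that $N$ is not flat. There is a point $q\in N$ with the following property. For all $m$ and $\ep>0$ there is a smooth wave map $u:\TT\times\RR\to N$ that satisfies \eqref{growth} and
\[
\|u[0]-(q,0)\|_{C^m}\le\ep,\qquad\sup_{\TT\times\RR}\big(\dist(u,q)+|u_t|+|u_x|\big)\le\ep .
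\]
If $N$ has constant scalar curvature, $q$ can be any point at which $R\ne0$.
\end{theorem}

By the last part of Theorem \ref{thm:fold}, it is enough to find drifting $2\pi$-periodic curves arbitrarily close to $q$ in $C^m$. We first put the integral in \eqref{drift} in geometric form.

In an orthonormal frame write $R_{ijkl}=\ip{R(e_i,e_j)e_k}{e_l}$, so that $\Ric_{il}=R_{ijjl}$. Repeated indices are summed. Let $\cV$ be the bundle of tensors $S_{jkl}$ that are antisymmetric in $k,l$ and have zero cyclic sum. By the Bianchi identity, $R(X,\cdot,\cdot,\cdot)\in\cV$ for every vector $X$. If $S\in\cV$ and $S(V,V,\cdot)=0$ for all $V$, then $S$ is totally antisymmetric, and hence zero.

Along a curve $c$, the equation
\begin{equation}\label{transport}
D_\eta S=R(c',\cdot,\cdot,\cdot)
\end{equation}
maps one fiber of $\cV$ to another by a Euclidean motion, whose linear part is parallel transport. We call this \emph{affine transport}. It does not depend on the parametrization of $c$, and it is inverted when $c$ is reversed. A local section is preserved by affine transport along all curves exactly when
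\begin{equation}\label{primitive}
\nabla_iS_{jkl}=R_{ijkl}.
\end{equation}

\begin{lemma}\label{lem:soliton}
If \eqref{primitive} has a solution near each point of $N$, then $N$ is flat. If it has a solution on an open set where the scalar curvature is constant, then $R=0$ on that set.
\end{lemma}

\begin{proof}
Let $S$ be a local solution and put $W_l=S_{jjl}$. Then $\nabla_iW_l=\Ric_{il}$, which is the equation of a steady Ricci soliton. We use the standard identities for these \cite{Ham}. From $\nabla_i\nabla_lW_i-\nabla_l\nabla_iW_i=\Ric_{lp}W_p$ and the contracted Bianchi identity we get $\nabla\scal=-2\Ric(W)$. Its divergence is
\begin{equation}\label{scal}
\Delta\scal+\ip W{\nabla\scal}=-2|\Ric|^2 .
\end{equation}
If local solutions exist everywhere, the strong maximum principle shows that the set where $\scal$ attains its minimum on $N$ is open. So $\scal$ is constant. In both cases of the lemma, \eqref{scal} now gives $\Ric=0$.

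Next we use the Ricci identity
\[
\nabla_iR_{jabc}-\nabla_jR_{iabc}=[\nabla_i,\nabla_j]S_{abc}=-R_{ijap}S_{pbc}-R_{ijbp}S_{apc}-R_{ijcp}S_{abp}.
\]
Set $b=i$ and $c=j$ and sum. The left side and the last two terms on the right involve only the Ricci tensor, and so they vanish. What remains is $R_{apij}S_{pij}=0$. Apply $\nabla_a$ to this. A Ricci flat metric has $\nabla_aR_{apij}=0$, so \eqref{primitive} gives $R_{apij}R_{apij}=0$.
\end{proof}

Fix a point $q$ such that \eqref{primitive} has no solution on any neighborhood of $q$. By Lemma \ref{lem:soliton} such a point exists, and in the case of constant scalar curvature any point with $R\neq0$ will do. Let $G$ be the group of Euclidean motions of $\cV_q$. We view its Lie algebra as the space of Killing fields on $\cV_q$.

\begin{lemma}\label{lem:euclid}
If every element of a Lie algebra $\fh$ of Killing fields on a Euclidean space has a zero, then the elements of $\fh$ have a common zero.
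\end{lemma}

\begin{proof}
The algebra contains no nonzero translation, so taking linear parts embeds it in an orthogonal Lie algebra. It is therefore the direct sum of its center and a compact semisimple algebra. The latter generates a compact group, by Weyl's theorem. The center generates a finite product of commuting one-parameter groups. Each of these has a fixed point, and so is relatively compact. Thus the group generated by $\fh$ has bounded orbits, and it fixes the center of the smallest ball containing an orbit.
\end{proof}

The next lemma is a quantitative form of the usual construction of the holonomy group \cite{KN}.

\begin{lemma}\label{lem:loop}
For every $m$ and $\ep>0$ there is a drifting $2\pi$-periodic curve $c$ with $\|c-q\|_{C^m}\le\ep$.
\end{lemma}

\begin{proof}
Use normal coordinates on a small ball $B_r$ around $q$. For $x,y\in B_r$ let $g(x,y)\in G$ be affine transport around the coordinate triangle $0\to x\to y\to0$. Then $g(y,x)=g(x,y)^{-1}$ and $g(x,x)$ is the identity. Put
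\[
\alpha_x(z)=\frac d{d\tau}\Big|_{\tau=0}g(x,x+\tau z).
\]
If the fibers of $\cV$ are identified by affine transport along rays, transport along any other path is obtained by integrating the form $\alpha$. Let $\fh_0$ be the span of all the $\alpha_x(z)$. Let $\fh$ be the Lie algebra it generates, and $H\subset G$ the corresponding connected subgroup. All the $g(x,y)$ lie in $H$.

A common zero of $\fh$, transported along rays, would solve \eqref{primitive} on $B_r$. So by Lemma \ref{lem:euclid} some $\beta\in\fh$ has no zero. Write $\beta(S)=\Omega S+b$ with $\Omega$ antisymmetric. The projection $b_0$ of $b$ to $\ker\Omega$ is then nonzero, and
\begin{equation}\label{screw}
\exp(\tau\beta)(0)=\tau b_0+O(1),\qquad e^{\tau\Omega}b_0=b_0\qquad(\tau\in\RR).
\end{equation}

We claim that for small $\tau$, $\exp(\tau\beta)$ is a product of at most $\nu(2\nu+1)$ triangles, where $\nu=\dim G$. Let $\fh_j\subset\fh$ be the span of the spaces $\Ad(w)\fh_0$, where $w$ runs over products of at most $j$ triangles. These spaces increase strictly until they become constant, so $\fh_\nu=\fh_{\nu+1}$. Hence $\fh_\nu$ is invariant under $\Ad g(x,y)$ for all $x,y$, and therefore under brackets with $\fh_0$. It follows that $\fh_\nu=\fh$. Choose a basis of $\fh$ of the form $\Ad(w_i)\alpha_{x_i}(z_i)$, where each $w_i$ has at most $\nu$ factors. By the inverse function theorem, the image of
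\[
(\tau_i)\mapsto\prod_iw_i\,g(x_i,x_i+\tau_iz_i)\,w_i^{-1}
\]
contains a neighborhood of the identity in $H$. This proves the claim.

Fix such a $\tau\ne0$. We have found a closed polygon in $B_r$ with affine transport $\exp(\tau\beta)$, and the number of its sides is bounded independently of $r$. Parametrize it on $[0,2\pi]$, spending equal times on the sides and stopping to infinite order at the vertices. This gives a smooth periodic curve $c$ with $\|c-q\|_{C^m}\le C_mr$.

Let $S$ solve \eqref{transport} with $S(0)=0$. After $j$ periods $S(2\pi j)=\exp(j\tau\beta)(0)$, and parallel transport on $\cV_q$ is $e^{j\tau\Omega}$. By \eqref{screw}, in a parallel frame
\[
\int_0^\eta R(c',\cdot,\cdot,\cdot)\,d\eta'=\frac{\tau\eta}{2\pi}\,b_0+O(1).
\]
As $b_0\ne0$, there is a unit vector $V$ with $b_0(V,V,\cdot)\ne0$. Its parallel extension satisfies \eqref{drift}.
\end{proof}

Theorem \ref{thm:main} follows by applying Theorem \ref{thm:fold} to the traveling wave $c(t-x)$.

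\begin{corollary}\label{cor:lift}
A closed manifold $N$ is flat if and only if every smooth wave map $\TT\times\RR\to N$ is bounded in $\cH^2$. Theorem \ref{thm:main} remains true if $\TT$ is replaced by any closed manifold $M$ that has a harmonic Riemannian submersion onto a circle. This includes all flat tori and all closed products $\TT\times M'$.
\end{corollary}

\begin{proof}
The first statement combines Theorems \ref{thm:upper} and \ref{thm:main}. For the second, rescale so that the circle is $\TT$, and let $\pi$ be the submersion. Since $|\nabla\pi|=1$ and $\Delta\pi=0$, the map $u(t,\pi(\cdot))$ is a wave map. Its norms are comparable to those of $u$, because $\pi$ is a fiber bundle with compact fibers.
\end{proof}

\begin{remark}
Compactness of $N$ cannot be dropped. The cigar metric $(dr^2+r^2d\theta^2)/(1+r^2)$ is complete and has $K>0$. The bounded vector field $W=2r\partial_r$ satisfies $\nabla_XW=KX$. By \eqref{second},
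\[
D_-\big(D_+u_+-|u_+|^2W+\ip W{u_+}u_+\big)=0 .
\]
So every smooth wave map from $\TT\times\RR$ to the cigar has bounded second covariant derivatives. This target is known to be explicitly solvable \cite{MW}.
\end{remark}

\section{Stability and Generic Growth}

From now on $N$ is the round sphere $S^2\subset\RR^3$, and $J=u\times{}$ denotes rotation by a right angle in $T_uS^2$. We use that the Cauchy problem is globally well posed in $\cH^s$ for $s\geq1$, with continuous dependence on the data. This is in \cite{KT} for the line, and it transfers to $\TT$ by finite speed of propagation. The energy and the charge
\[
E=\frac12\int_\TT\big(|u_t|^2+|u_x|^2\big)\,dx,\qquad Q=\int_\TT\ip{Au}{u_t}\,dx
\]
are conserved. As in \cite{ST,Sh}, they yield stability. Indeed
\[
E-\omega Q+\pi\omega^2=\frac12\int_\TT\big(|u_t-\omega Au|^2+|u_x|^2+\omega^2u_3^2\big)\,dx .
\]
For $\omega\ne0$ the right side controls the $\cH^1$ distance to the orbit of $e^{A\omega t}(1,0,0)$. So this orbit is stable in the energy topology. It lies in the set
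\[
\cO=\{\text{data with }Q^2>2\pi E\},
\]
which is invariant and open in $\cH^1$. This set also contains the stationary maps $e^{A(\omega t+lx)}(1,0,0)$ with $|\omega|>|l|$, and it contains arbitrarily small data. Since $Q^2\le2\pi\|u_t\|_{L^2}^2$, solutions in $\cO$ satisfy
\begin{equation}\label{lagr}
\int_\TT\ip{u_+}{u_-}\,dx=2\|u_t\|_{L^2}^2-2E\ \ge\ \frac{Q^2}\pi-2E=:\beta>0
\end{equation}
at all times.

\begin{theorem}\label{thm:generic}
\begin{itemize}
\item[(i)] Let $1<s<3/2$. The data for which $\sup_{t\ge0}\|u[t]\|_{\cH^s}=\infty$ form a dense $G_\delta$ subset of $\cO\cap\cH^s$.
\item[(ii)] The data for which $u_+$ and $u_-$ have no zeros form an open dense subset of the data in $\cH^2$. The corresponding solutions are bounded in $\cH^2$.
\end{itemize}
\end{theorem}

The proof rests on a local conservation law, which in the variables of \cite{P} is conservation of the sine-Gordon energy. Let $u$ be smooth. Where $a_\pm\ne0$, write
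\[
u_\pm=a_\pm n_\pm,\qquad D_xn_\pm=\kappa_\pm Jn_\pm,\qquad\ell=\ip{n_+}{u_-}.
\]
We use the coordinates $(t,y)$ with $y=x+t$. In these $\partial_-=\partial_t$, $\partial_x=\partial_y$, $\partial_+=\partial_t+2\partial_y$, and $a_+=a_+(y)$.

\begin{lemma}\label{lem:flux}
Where $a_+\ne0$ we have
\begin{equation}\label{flux}
2\partial_t\kappa_+=a_+\ip{u_-}{Jn_+},\qquad\partial_t\Big(\frac{\kappa_+^2}{a_+}-\frac\ell2\Big)=\partial_y\ell .
\end{equation}
If the data lie in $\cO$, then $\Phi(y,T)=\int_0^T\ell(t,y)\,dt$ satisfies
\begin{equation}\label{mean}
\int a_+(y)\,\Phi(y,T)\,dy\ge\beta T\qquad(T\ge0).
\end{equation}
\end{lemma}

\begin{proof}
We have $D_-n_+=0$ and $D_+n_+=2\kappa_+Jn_+$. So
\[
2(\partial_t\kappa_+)Jn_+=R(u_-,u_+)n_+=a_+(u_--\ell\,n_+),
\]
which is the first identity. Since $D_+u_-=0$, we get $\partial_+\ell=2\kappa_+\ip{Jn_+}{u_-}=2\partial_t(\kappa_+^2/a_+)$, which is the second. Finally $a_+\ell=\ip{u_+}{u_-}$, so \eqref{mean} is the time integral of \eqref{lagr}.
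\end{proof}

Suppose now that neither $a_+$ nor $a_-$ vanishes. Integrating \eqref{flux}, and its analogue for $u_-$, we find that
\begin{equation}\label{sgenergy}
\cE_\pm(t):=\int_\TT\frac{\kappa_\pm^2}{a_\pm}\,dx\qquad\text{satisfies}\qquad|\cE_\pm(t)-\cE_\pm(0)|\le2\pi\sup a_\mp .
\end{equation}
Define $\theta\in\RR/2\pi\ZZ$ by $n_+=\cos\theta\,n_-+\sin\theta\,Jn_-$. Then
\begin{equation}\label{theta}
\ell=a_-\cos\theta,\qquad\theta_x=\kappa_+-\kappa_-,\qquad\partial_-\partial_+\theta=-a_+a_-\sin\theta,
\end{equation}
where the last equation follows from $\partial_+\theta=2\kappa_+$ and \eqref{flux}. The degree of $\theta(t,\cdot)$ does not depend on $t$.

\begin{proof}[Proof of Theorem \ref{thm:generic}]
Let $(f,g)$ be smooth data, and add to $g$ the projection of a constant vector $z\in\RR^3$ to $T_fS^2$. The vectors $z$ for which $g+f_x$ or $g-f_x$ then has a zero lie on two parametrized surfaces, and so form a null set. Hence smooth data with $a_\pm>0$ are dense. The condition is open in $\cH^2\subset C^1\times C^0$. For such data $D_xu_\pm=(\partial_xa_\pm)n_\pm+a_\pm\kappa_\pm Jn_\pm$ is bounded in $L^2$ by \eqref{sgenergy}. The bound depends only on the $\cH^2$ norm of the data and on $\min a_\pm$, so it extends to $\cH^2$ data by approximation. This proves (ii).

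We turn to (i). Put $\sigma=s-1\in(0,\frac12)$. For each $B$, the set of data with $\sup_{t\ge0}\|u[t]\|_{\cH^s}\le B$ is closed. By Baire's theorem it suffices to show that it has no interior point in $\cO$. By the argument above we may start from smooth data $(f,g)\in\cO$ such that $w_\pm=g\pm f_x$ have no zeros. After a further small perturbation, $w_+$ and $f_x$ are linearly independent at some point. Let $I$ be a short closed arc around this point, on which they remain independent.

\medskip
\noindent\emph{Step 1: the perturbation.} For small $\ep>0$ put
\[
m=\lceil\ep^{-1/(2\sigma)}\rceil,\qquad\Lambda=2\pi m/|I| .
\]
Since $\sigma<\frac12$, we have $\ep^{-1}=o(m)$ as $\ep\to0$. Let $I_j$ be the $j\ep^2$-neighborhood of $I$. Let $\chi$ be a mollified characteristic function of an arc, equal to $1$ on $I$ and supported in $I_1$, with $|\chi'|\lesssim\ep^{-2}$. Let $\phi$ be a smooth function that rises from $0$ to $2\pi m$ across $I$ and is constant on either side, with $0\le\phi'\le(1+\ep)\Lambda$. Define
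\[
v=(1-\chi)w_++\ep\chi\,(\cos\phi+\sin\phi\,J)\frac{w_+}{|w_+|},
\]
and let $u$ be the solution with data $(f,v-f_x)$. Thus $u_+=v$ and $u_-=v-2f_x$ at $t=0$.

Characteristic functions of arcs are uniformly bounded multipliers on $H^\sigma$ \cite{Str}, and their $H^\sigma$ norms tend to zero with the length. We use this for the term $\chi w_+$, and interpolate between $L^2$ and $H^1$ for the oscillating term:
\[
\|v-w_+\|_{H^\sigma}\le C|I|^{1/2-\sigma}+C_I\,\ep m^\sigma,\qquad\ep m^\sigma\sim\ep^{1/2}.
\]
So the new data are as close to $(f,g)$ as we wish if $I$ is short and $\ep$ is then small. In particular they lie in $\cO$, with $\beta$ bounded below. We fix $I$. In the rest of the proof, constants and error terms are uniform in $\ep$ and $t$ unless they carry a subscript $\ep$. We will find a time $t\ge0$ with
\begin{equation}\label{goal}
\|u_+(t)\|_{H^\sigma}\gtrsim\ep^{-\sigma}.
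\end{equation}

\medskip
\noindent\emph{Step 2: what is conserved.} We have $\ep\le a_+\lesssim1$, with $a_+=\ep$ on $I$ and $a_+=|w_+|$ outside $I_1$. At $t=0$, $\kappa_+=\phi'+O(1)$. Hence by \eqref{sgenergy}
\begin{equation}\label{eplus}
\cE_+(t)\le(1+o(1))\,\frac{\Lambda^2|I|}\ep .
\end{equation}
The linear independence of $w_+$ and $f_x$ gives $a_-\sim1$. Also $\|\partial_xu_-(0)\|_{L^2}\lesssim\ep^{-1}+\ep m=o(m)$. Using \eqref{sgenergy} again, and the fact that $a_-$ is transported,
\begin{equation}\label{eminus}
\|\kappa_-(t)\|_{L^2}+\|\partial_xa_-(t)\|_{L^2}=o(m).
\end{equation}
Since $\int(\kappa_+-\kappa_-)\,dy$ is $2\pi$ times the degree of $\theta$, it is constant, and therefore
\begin{equation}\label{winding}
\int_\TT\kappa_+(t)\,dy=2\pi m+o(m).
\end{equation}

\medskip
\noindent\emph{Step 3: a fixed fraction of the turns leaves $I$.} By \eqref{flux}, $\partial_y\Phi(y,T)$ is the increment of $\kappa_+^2/a_+-\ell/2$ between the times $0$ and $T$. By \eqref{eplus} the total variation of $\Phi(\cdot,T)$ is thus at most a constant $C_\ep$, for all $T$. With \eqref{mean} this gives
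\[
\Phi(y,T)\ge\frac{\beta T}{\|a_+\|_{L^1}}-C_\ep\qquad\text{for every }y .
\]
Integrate over $y\in I$ and take $T$ large. We obtain a time $t\ge0$ at which
\begin{equation}\label{positive}
\int_I\ell\,dy\ge c_1,
\end{equation}
where $c_1>0$ does not depend on $\ep$. We work at this time from now on. By \eqref{theta},
\[
\int_I\ell\,dy=\frac1\Lambda\int_Ia_-\cos\theta\,(\Lambda-\kappa_++\kappa_-)\,dy+\frac1\Lambda\int_Ia_-\,\partial_y\sin\theta\,dy .
\]
We integrate by parts in the last term and use \eqref{eminus}. The right side is at most $C\Lambda^{-1}\|\kappa_+-\Lambda\|_{L^2(I)}+o(1)$. So \eqref{positive} implies $\|\kappa_+-\Lambda\|_{L^2(I)}\gtrsim\Lambda$. On the other hand $a_+=\ep$ on $I$, so \eqref{eplus} gives $\int_I\kappa_+^2\,dy\le(1+o(1))\Lambda^2|I|$. Expanding the square,
\[
\|\kappa_+-\Lambda\|_{L^2(I)}^2\le2\Lambda\Big(2\pi m-\int_I\kappa_+\,dy\Big)+o(\Lambda^2).
\]
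Together with \eqref{winding} this shows that
\begin{equation}\label{leak}
\int_{\TT\setminus I}\kappa_+\,dy\gtrsim m .
\end{equation}

\medskip
\noindent\emph{Step 4: these turns have a large norm.} The two short arcs next to $I$ carry few turns:
\[
\int_{I_2\setminus I}|\kappa_+|\,dy\le\cE_+^{1/2}\Big(\int_{I_2\setminus I}a_+\,dy\Big)^{1/2}\lesssim m\ep^{1/2}.
\]
Let $\zeta$ be a mollified characteristic function of an arc, equal to $0$ on $I_1$ and to $1$ outside $I_2$, with $|\zeta'|\lesssim\ep^{-2}$. Put $F=\zeta n_+=\zeta u_+/|w_+|$. By the multiplier property used in Step 1 and by \eqref{eplus},
\[
\|F\|_{H^\sigma}\lesssim\|u_+\|_{H^\sigma},\qquad\|F\|_{H^1}\lesssim m\ep^{-1/2}.
\]
We have $\ip{F_y}{u\times F}=\zeta^2\kappa_+$, and $u$ is uniformly Lipschitz. So \eqref{leak}, duality and interpolation give
\[
m\lesssim\int_\TT\ip{F_y}{u\times F}\,dy\lesssim\|F\|_{H^{1-\sigma}}\|F\|_{H^\sigma}\lesssim\|F\|_{H^\sigma}^{\frac1{1-\sigma}}\,\big(m\ep^{-1/2}\big)^{\frac{1-2\sigma}{1-\sigma}} .
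\]
Therefore $\|F\|_{H^\sigma}\gtrsim m^\sigma\ep^{1/2-\sigma}\sim\ep^{-\sigma}$. This is \eqref{goal}, and letting $\ep\to0$ finishes the proof.
\end{proof}

By part (ii), growth in $\cH^2$ requires a zero of $u_+$ or $u_-$. For smooth data the presence of one simple zero is a condition of codimension one. In $\cO$ it always causes growth of the next norm.

\begin{theorem}\label{thm:cusp}
Let $u$ be a smooth wave map with data in $\cO$. Suppose that $u_+(0,\cdot)$ has exactly one zero and that its derivative does not vanish there. Then $\|u[t]\|_{\cH^3}\gtrsim t^{1/4}$ as $t\to\infty$.
\end{theorem}

The data \eqref{example} satisfy these hypotheses, since $Q^2=4\pi^2\ep^2$ and $2\pi E=\frac{13}4\pi^2\ep^2$.

\begin{proof}
We drop the subscript from $a_+$, $n_+$ and $\kappa_+$, and place the zero at $y=0$. Because $a$ does not depend on $t$, the zero is simple at all times. So $a$, $n$ and $\kappa$ are smooth for $0\le y\le2\pi$, $a$ is comparable to the distance to the endpoints, and $n(t,2\pi)=-n(t,0)$. It follows that $\Phi(2\pi,T)=-\Phi(0,T)$. The total variation of $\Phi(\cdot,T)$ on $[0,2\pi]$ is then at least $2\max|\Phi(\cdot,T)|$. By \eqref{mean} and \eqref{flux}, for large $T$,
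\[
\int_0^{2\pi}\frac{|\kappa(T)^2-\kappa(0)^2|}a\,dy\ge c_2T,\qquad c_2>0 .
\]
The first identity in \eqref{flux} gives $|\kappa(T)-\kappa(0)|\lesssim aT$, so the integrand is $O(T+aT^2)$. The region $a\le\delta T^{-1/2}$ therefore contributes $O(\delta T^{1/2}+\delta^2T)$. We fix $\delta$ so that this is at most $c_2T/2$. On the remaining region the integral of $\kappa(0)^2/a$ is $O(\log T)$. By the Cauchy--Schwarz inequality,
\[
T\lesssim\int_{a>\delta T^{-1/2}}\frac{\kappa(T)^2}a\,dy\le\|a\kappa(T)^2\|_{L^2}\Big(\int_{a>\delta T^{-1/2}}\frac{dy}{a^4}\Big)^{1/2}\lesssim T^{3/4}\|a\kappa(T)^2\|_{L^2}.
\]
Finally $\ip{D_y^2u_+}n=a''-a\kappa^2$, where $a''$ is bounded, and $\|D_y^2u_+\|_{L^2}\lesssim\|u[T]\|_{\cH^3}$.
\end{proof}

It remains to treat the exponent $s=3/2$, which separates Theorems \ref{thm:main} and \ref{thm:generic}.

\begin{proposition}\label{prop:end}
There are smooth wave maps $\TT\times\RR\to S^2$, with data arbitrarily close to a constant in $C^\infty$, such that $\|u[t]\|_{\cH^{3/2}}\to\infty$ as $t\to\infty$.
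\end{proposition}

\begin{proof}
Apply the construction \eqref{folddef} to $u^0=e^{A\omega t}(1,0,0)$ with $\omega>0$, taking $V$ normal to the equator. For fixed $\delta$ the data are small if $\omega$, and then $h$, are small. Both boundary curves of $U$ are geodesics. So the angle $\theta$ between $U_\eta$ and $U_X$ equals $\pi/2$ on both axes, and by the computation \eqref{theta} it solves $\theta_{X\eta}=-\frac\omega2\sin\theta$. This problem is invariant under $(X,\eta)\mapsto(\lambda X,\eta/\lambda)$ and under $(X,\theta)\mapsto(-X,\pi-\theta)$. By uniqueness, $\theta=\Theta(\omega X\eta/2)$ with $\Theta(-z)=\pi-\Theta(z)$. For $z>0$ and $\tau=2\sqrt z$ the equation becomes
\[
\Theta_{\tau\tau}+\tau^{-1}\Theta_\tau+\sin\Theta=0 .
\]
The energy $\frac12\Theta_\tau^2+1-\cos\Theta$ starts at $1$ and has derivative $-\Theta_\tau^2/\tau$. If its limit were positive, then on late unit intervals $\Theta$ would be close to a nontrivial oscillation of the undamped pendulum. This would make $\int\Theta_\tau^2\,d\tau/\tau$ diverge, which is impossible. Hence $\Theta(z)\to0$ as $z\to\infty$.

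For small $\xi\neq0$ it follows that, as $t\to\infty$,
\[
\ip{u_+}{u_-}=2\omega h'(\xi)\cos\Theta\big(\tfrac\omega2h(\xi)(2t-\xi)\big)\longrightarrow2\omega|h'(\xi)|\operatorname{sgn}\xi .
\]
The limit has a jump at $\xi=0$, so it is not in $H^{1/2}$ near that point. Now $H^{1/2}\cap L^\infty$ is an algebra and the functions $u_\pm$ are uniformly bounded. If $u[t]$ were bounded in $\cH^{3/2}$ along a sequence $t\to\infty$, the limit would belong to $H^{1/2}$, a contradiction.
\end{proof}

\end{document}
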